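\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathcal S(\mathbb R)}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\title[Pair correlation of phase shifts]
{A short proof of the Zelditch--Zworski theorem on spacing between phase shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Zelditch and Zworski that the phase
shifts of almost every surface in certain families of surfaces of revolution
have Poisson pair correlation. One elementary variance estimate is enough: the
lower order terms of the phase shifts are removed by the translation invariance
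of Lebesgue measure. The condition on the sequence of energies is relaxed by two
powers of the logarithm.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Berry and Tabor \cite{BT} predicted Poisson statistics for the energy levels of
a typical integrable system. For the pair correlation, almost everywhere results
of this kind were proved by Sarnak \cite{Sa} for flat tori, by Rudnick and
Sarnak \cite{RS} for polynomials modulo one, and by Zelditch \cite{Ze} for
quantum maps with eigenphases $\alpha k+\beta N\Phi(k/N)$. For quadratic $\Phi$,
Marklof and Yesha \cite{MY} obtained a result on average over $N$ under explicit
Diophantine conditions. Following a proposal of Smilansky, Zelditch and Zworski
\cite{ZZ} treated the phase shifts of surfaces of revolution with a cylindrical
end. This note gives a simpler proof of their theorem.

The surfaces carry metrics $dr^2+a(r)^2d\theta^2$, where $a$ increases from $0$
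to $1$. The hypotheses on $a$, and the definition of the phase shifts
$\delta_k(\lambda)\in\R/\Z$ at energy $\lambda^2$, are given in Sect.~2. To
leading order $\delta_k(\lambda)$ equals $\lambda\psi(k/\lambda)$, where
\begin{equation}\label{eq:psi}
\psi(x)=\frac1\pi\int_0^\infty
\bigg(\Big(1-\frac{x^2}{a(r)^2}\Big)_+^{1/2}-(1-x^2)^{1/2}\bigg)\,dr .
\end{equation}
We denote by $\G$ the set of families of such surfaces, indexed by
$(\alpha,\beta)$ in an open subset of $\R^2$, for which
\begin{equation}\label{eq:G}
\psi^{\alpha,\beta}(x)=\alpha x+\beta\Phi(x),\qquad
\Phi\in C^2((0,1)),\qquad \Phi''(x)\ne0\quad\text{for }0<x<1 .
\end{equation}
This is the property for which the families in \cite[Sect.~5]{ZZ} are
constructed. We return to them in Sect.~5.

For a finite set $\Lambda$ of angular momenta and a scale $M$, the pair
correlation measure is
\begin{equation}\label{eq:rho}
f\longmapsto\frac1M\sum_{j,k\in\Lambda}\ \sum_{n\in\Z}
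f\big(M(\delta_j(\lambda)-\delta_k(\lambda)+n)\big).
\end{equation}
Two choices are used in \cite{ZZ}, for $0<\epsilon<\frac12$:
\begin{align*}
\tilde\rho^{\,\epsilon}_\lambda:&\quad
\Lambda=\{k:\epsilon<k/\lambda<1-\epsilon\},& M&=(1-2\epsilon)\lambda,\\
\rho^{\epsilon}_\lambda:&\quad
\Lambda=\{k:\epsilon<|k|/\lambda<1-\epsilon\},& M&=(1-2\epsilon)(2\lambda+1).
\end{align*}

\begin{thm}
Fix a family in $\G$ and a sequence $\lambda_m\to\infty$ with
\begin{equation}\label{eq:seq}
\sum_m\frac{\log\lambda_m}{\lambda_m}<\infty .
\end{equation}
For almost every $(\alpha,\beta)$ we have, for all $f\in\Sch$ and all
$0<\epsilon<\frac12$,
\[
\lim_{m\to\infty}\tilde\rho^{\,\epsilon}_{\lambda_m}(f)=\int f+f(0),\qquad
\lim_{m\to\infty}\rho^{\epsilon}_{\lambda_m}(f)=\int f+2f(0).
\]
\end{thm}

This is the theorem of \cite{ZZ}, where \eqref{eq:seq} is required with
$\log^3\lambda_m$ in place of $\log\lambda_m$. The statement printed there needs
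three adjustments, which we have made.

\begin{enumerate}
\item The limit of $\rho^\epsilon_\lambda(f)$ is printed as $\int f+f(0)$. That
is the limit computed in \cite[Sect.~4]{ZZ} for $\tilde\rho^{\,\epsilon}_\lambda$.
Since $\delta_{-k}=\delta_k$, the measure $\rho^\epsilon_\lambda$ has mass at
least $2-o(1)$ at the origin, on every surface.
\item The sequence is fixed before the null set, as it is in the proof in
\cite{ZZ}. An example in Sect.~5 shows that the opposite order fails in $\G$.
\item We assume $\Phi''\ne0$ directly. The sufficient condition for it imposed
in \cite{ZZ} is too restrictive, as explained in Sect.~5.
\end{enumerate}

The proof in \cite{ZZ}, the only one we know of, consists of two variance
estimates. The first, adapted from \cite[Theorem 5.1.1]{Ze}, concerns the leading
terms $\lambda\psi(k/\lambda)$. It counts the solutions of a Diophantine system
in six variables, using Ramanujan's theorem on $\sum d(n)^2$, where $d$ is the
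divisor function. The second is needed because the WKB correction
$\lambda^{-1}\psi_2(k/\lambda)$ is as large as the mean spacing. It requires
bounds on derivatives of the WKB remainder in $(\alpha,\beta)$, integration by
parts in both parameters, and a new count involving $\sum d(n)d(n+p)$.

Our main point is that the second estimate can be dropped. If $(j/\lambda,k/\lambda)$
is confined to a small rectangle, the correction moves all the scaled differences
by nearly the same amount, and a translation does not change Lebesgue measure
(Proposition~\ref{p:stable}). This argument is applied to one surface at a time,
so it needs no regularity or uniformity in $(\alpha,\beta)$. What remains is the
first estimate, on a rectangle (Proposition~\ref{p:var}). There we use Parseval's
identity in $\alpha$ and a classical mean square inequality in $\beta$, and the
only arithmetic is the reduction of a fraction to lowest terms.

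The scheme of Poisson summation, variance and summation along a sequence is that
of \cite{Sa,RS,Ze,ZZ}. The roles of the two parameters are as in \cite{Ze,ZZ}:
$\alpha$ produces the equation $\ell h=\ell'h'$, and $\beta$ exploits the
convexity of $\Phi$. Cutoffs in the rescaled indices are also used in \cite{MY}.
The WKB formula of Sect.~3 is standard, and is quoted without proof in
\cite{ZZ}. We prove the weak form we need so that the note is self-contained.

\section{Surfaces of revolution and their phase shifts}

We consider $g=dr^2+a(r)^2d\theta^2$ on $(0,\infty)\times\mathbb S^1$, where
$a\in C^\infty([0,\infty))$ and
\begin{equation}\label{eq:a}
a(0)=0,\qquad a'>0\ \text{ on }[0,\infty),\qquad
|\partial_r^j(a^2-1)|\le C_j\,r^{-2-j}\quad(r\ge1,\ j\ge0).
\end{equation}
The surface thus has a conic tip and a short range cylindrical end. In the
coordinate $t=\int_1^r dr/a\in\R$ the metric is $a^2(dt^2+d\theta^2)$. As
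$t\to+\infty$ the difference $t-r$ has a finite limit, and as $t\to-\infty$ the
radius $r$ decays exponentially. Since $\partial_t=a\partial_r$, it follows that
\begin{equation}\label{eq:at}
\partial_t^j(a^2)=O(|t|^{-j}),\qquad |t|\to\infty,\quad j=1,2 .
\end{equation}

The function $u(t)e^{ik\theta}$ solves the Helmholtz equation at energy
$\lambda^2$ exactly when
\begin{equation}\label{eq:ode}
u_{tt}+(\lambda^2a^2-k^2)u=0 .
\end{equation}
Let $0<|k|<\lambda$. The coefficient of $u$ is an integrable perturbation of
$-k^2$ near $t=-\infty$, and of $\lambda^2-k^2$ near $t=+\infty$. So the
solutions which are bounded at the tip are the multiples of one real solution,
and it has the form
\begin{equation}\label{eq:delta}
u=C\sin\big(r\sqrt{\lambda^2-k^2}+\pi\delta_k(\lambda)\big)+o(1),
\qquad r\to\infty,\quad C\neq 0 .
\end{equation}
This defines the phase shift $\delta_k(\lambda)=\delta_{-k}(\lambda)\in\R/\Z$.
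Other conventions, including the one in \cite[Sect.~3]{ZZ}, replace $\delta_k$ by
$c\pm\delta_k$ with $c$ and the sign independent of $k$. This does not affect
\eqref{eq:rho}.

\section{Review of the WKB approximation}

The following statement concerns a single surface. The proof is the usual
comparison with Airy functions, due to Langer and Olver; see
\cite[Chapter 11]{Ol}.

\begin{prop}\label{p:wkb}
Assume \eqref{eq:a}. There is a continuous function $\psi_2$ on $(0,1)$ such
that, as $\lambda\to\infty$,
\begin{equation}\label{eq:wkb}
\delta_k(\lambda)=\lambda\psi\Big(\frac k\lambda\Big)+\frac14
+\frac1\lambda\psi_2\Big(\frac k\lambda\Big)+o\Big(\frac1\lambda\Big)\pmod 1,
\end{equation}
uniformly for $k/\lambda$ in compact subsets of $(0,1)$.
\end{prop}

\begin{proof}
We treat $x=k/\lambda$ as a real parameter in a compact subset of $(0,1)$. The
function $Q=a^2-x^2$ has a single zero $t_x$, and $Q=(t-t_x)Q_1(t,x)$ with $Q_1$
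smooth and positive. Put
\[
\zeta=(t-t_x)\Big(\frac32\int_0^1\big(s\,Q_1(t_x+s(t-t_x),x)\big)^{1/2}ds\Big)^{2/3},
\quad\text{so that}\quad
\frac23|\zeta|^{3/2}=\Big|\int_{t_x}^t|Q|^{1/2}dt\Big| .
\]
Then $\zeta$ is smooth in $(t,x)$, $\zeta_t>0$, and $\zeta\zeta_t^2=Q$. The
substitution $u=\zeta_t^{-1/2}v(\zeta)$ turns \eqref{eq:ode} into
\begin{equation}\label{eq:langer}
v''+\lambda^2\zeta v=V(\zeta,x)v,\qquad
V=\tfrac12\zeta_{ttt}\zeta_t^{-3}-\tfrac34\zeta_{tt}^2\zeta_t^{-4}.
\end{equation}
For large $|t|$ we have $|Q|\asymp1$, so $|\zeta|\asymp|t|^{2/3}$ and
$\zeta_t=(Q/\zeta)^{1/2}\asymp|t|^{-1/3}$. Differentiating and using
\eqref{eq:at} gives $\zeta_{tt}=O(|t|^{-4/3})$ and $\zeta_{ttt}=O(|t|^{-7/3})$.
Hence $|V|\le C(1+\zeta^2)^{-1}$, uniformly in $x$.

With $V$ replaced by $0$, equation \eqref{eq:langer} has the solutions
\[
A=\pi^{1/2}\lambda^{1/6}\Ai(-\lambda^{2/3}\zeta),\qquad
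B=\pi^{1/2}\lambda^{1/6}\Bi(-\lambda^{2/3}\zeta),\qquad A'B-AB'=\lambda .
\]
Let $W=\exp(-\frac23\lambda|\zeta|^{3/2})$ for $\zeta<0$ and $W=1$ for
$\zeta\ge0$. The asymptotics of the Airy functions
\cite[Chapter 11, \S1]{Ol} give
\begin{gather}
|A|\le C|\zeta|^{-1/4}W,\qquad |B|\le C|\zeta|^{-1/4}W^{-1},\label{eq:airy1}\\
\zeta^{1/4}(B+iA)=e^{i\varphi}+o(1),\qquad
\varphi=\tfrac23\lambda\zeta^{3/2}+\tfrac\pi4,\qquad
\text{as }\lambda^{2/3}\zeta\to+\infty .\label{eq:airy2}
\end{gather}
We solve \eqref{eq:langer} by means of the equation
\[
v(\zeta)=A(\zeta)+\frac1\lambda\int_{-\infty}^\zeta
\big(A(\zeta)B(s)-B(\zeta)A(s)\big)V(s,x)v(s)\,ds .
\]
Use the norm $\|v\|=\sup|\zeta|^{1/4}|v|/W$. The integral term has operator norm
$O(1/\lambda)$, by \eqref{eq:airy1}, the monotonicity of $W$, and the bound
$\int|V(s,x)||s|^{-1/2}ds\le C$. For large $\lambda$ there is therefore a solution
with $\|v-A\|=O(1/\lambda)$, and $u=|\zeta/Q|^{1/4}v$ is bounded at the tip.

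Letting $\zeta\to+\infty$ in the integral equation, we find
$\zeta^{1/4}v=c_1\sin\varphi-c_2\cos\varphi+o(1)$, where
\[
c_1=1+O(\lambda^{-1}),\qquad
c_2=\frac1\lambda\int_\R VA^2\,d\zeta+O(\lambda^{-2}).
\]
Also $\frac23\zeta^{3/2}=r\sqrt{1-x^2}+\pi\psi(x)+o(1)$ as $r\to\infty$, by
\eqref{eq:psi}. Comparison with \eqref{eq:delta} yields
\[
\delta_k(\lambda)=\lambda\psi(x)+\frac14
-\frac1{\pi\lambda}\int_\R VA^2\,d\zeta+O(\lambda^{-2})\pmod1 .
\]
By \eqref{eq:airy1}, \eqref{eq:airy2}, dominated convergence and the
Riemann--Lebesgue lemma, the last integral tends to
$\frac12\int_0^\infty V\zeta^{-1/2}d\zeta$ as $\lambda\to\infty$. Since
$A^2\le C|\zeta|^{-1/2}$, these integrals form an equicontinuous family of
functions of $x$. So the convergence is uniform and the limit is continuous.
\end{proof}

\section{Exponential sums}

We write $e(s)=e^{2\pi is}$, $\hat f(\xi)=\int f(s)e(-s\xi)\,ds$ and
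$w(s)=(1+s^2)^{-1}$. A \emph{rectangle} is a product of two intervals of positive
length whose closures lie in $(0,1)$. With $\Phi$ as in \eqref{eq:G}, put
\[
\tilde\delta_k=\alpha k+\beta\lambda\Phi(k/\lambda),\qquad
\mu_\lambda^R(f)=\frac1\lambda
\sum_{\substack{(j,k)\in\lambda R\\ j\ne k}}\ \sum_{n\in\Z}
f\big(\lambda(\tilde\delta_j-\tilde\delta_k+n)\big).
\]
Thus $\mu^R_\lambda$ is the off-diagonal pair correlation of the leading terms,
restricted to the rectangle $R$. It is a positive measure, and it is additive
in $R$.

We begin with a classical inequality; see \cite{In}, and \cite{MV} for a sharp form.

\begin{lem}\label{l:mean}
If $\omega_1,\dots,\omega_N\in\R$ are at mutual distances at least $\sigma>0$,
and $I$ is an interval of length one, then
\[
\int_I\Big|\sum_{k=1}^Ne(\omega_k\beta)\Big|^2d\beta\le3N\Big(1+\frac1\sigma\Big).
\]
\end{lem}

\begin{proof}
The function $K(\beta)=\sin^2(\pi\sigma\beta)/(\pi\sigma\beta)^2$ has
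$\hat K(\xi)=\sigma^{-1}(1-|\xi|/\sigma)_+$. So the integral of
$|\sum e(\omega_k\beta)|^2$ against any translate of $K$ equals $N/\sigma$. Now
$K\ge\frac13$ on an interval of length $1/\sigma$, and at most $1+\sigma$
translates of that interval are needed to cover $I$.
\end{proof}

\begin{prop}\label{p:var}
Let $R$ be a rectangle, $f\in\Sch\cup\{w\}$, and let $I,I'$ be intervals of
length one. Then, for $\lambda\ge2$,
\[
\int_I\int_{I'}\Big|\mu_\lambda^R(f)-|R|\int f\Big|^2d\alpha\,d\beta
\le C\,\frac{\log\lambda}{\lambda},
\]
where $C$ depends only on $\Phi$, $R$ and $f$.
\end{prop}

\begin{proof}
Both $|f|$ and $|\hat f|$ are at most $Cw$. Poisson summation in $n$, with
$j=k+h$, gives $\mu_\lambda^R(f)=|R|\int f+O(1/\lambda)+E$, where
\begin{gather*}
E=\frac1{\lambda^2}\sum_{\ell\ne0}\ \sum_{0<|h|<\lambda}
\hat f\Big(\frac\ell\lambda\Big)\,T_{\ell,h}(\beta)\,e(\ell h\alpha),\\
T_{\ell,h}(\beta)=\sum_{k:\,(k+h,k)\in\lambda R}e(\omega_k\beta),\qquad
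\omega_k=\ell\lambda\Big(\Phi\Big(\frac{k+h}\lambda\Big)-\Phi\Big(\frac k\lambda\Big)\Big).
\end{gather*}
The real $k$ with $(k+h,k)\in\lambda R$ form an interval. On it
$|d\omega_k/dk|\ge c|\ell h|/\lambda$, because $|\Phi''|$ is bounded below on
compact subintervals of $(0,1)$. Lemma~\ref{l:mean} gives
\[
\|T_{\ell,h}\|_{L^2(I)}^2\le C\lambda\max\Big(1,\frac\lambda{|\ell h|}\Big).
\]
By Parseval's identity in $\alpha$ and the triangle inequality in $L^2(I)$,
\begin{equation}\label{eq:parseval}
\begin{aligned}
\int_I\int_{I'}|E|^2\,d\alpha\,d\beta
&=\frac1{\lambda^4}\sum_{n\ne0}\Big\|\sum_{\ell h=n}
\hat f\Big(\frac\ell\lambda\Big)T_{\ell,h}\Big\|_{L^2(I)}^2\\
&\le\frac C{\lambda^3}\sum_{\ell h=\ell'h'}
w\Big(\frac\ell\lambda\Big)w\Big(\frac{\ell'}\lambda\Big)
\max\Big(1,\frac\lambda{\ell h}\Big).
\end{aligned}
\end{equation}
By symmetry, the last sum may be taken over positive integers with
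$h\le h'<\lambda$. Write $h/h'=\ell'/\ell=p/q$ in lowest terms. Then
\[
(h,h')=(pu,qu),\qquad(\ell',\ell)=(pv,qv),\qquad
p\le q\le\lambda,\quad u\le\lambda/q,
\]
with positive integers $u,v$, and $\ell h=pquv$. The terms with $\ell h>\lambda$
contribute at most
\[
\sum_{q\le\lambda}q\cdot\frac\lambda q\sum_{v\ge1}w\Big(\frac{qv}\lambda\Big)
\le\sum_{q\le\lambda}\frac{\pi\lambda^2}{2q}=O(\lambda^2\log\lambda).
\]
The others contribute at most
$\lambda\sum_{p,q,u,v\le\lambda}(pquv)^{-1}=O(\lambda\log^4\lambda)$. Hence
\eqref{eq:parseval} is $O(\log\lambda/\lambda)$.
\end{proof}

Almost everywhere convergence follows in the usual way.

\begin{lem}\label{l:ae}
Assume \eqref{eq:seq}. For almost every $(\alpha,\beta)\in\R^2$,
\begin{equation}\label{eq:local}
\mu^R_{\lambda_m}(f)\longrightarrow|R|\int f
\quad\text{for all rectangles $R$ and all }f\in\Sch\cup\{w\}.
\end{equation}
\end{lem}

\begin{proof}
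For fixed $R$ and $f$, the series $\sum_m|\mu^R_{\lambda_m}(f)-|R|\int f|^2$ is
locally integrable in $(\alpha,\beta)$ by Proposition~\ref{p:var}, so its terms
tend to zero almost everywhere. Let $\mathcal D$ be a countable dense subset of
$\Sch$. Outside one null set, we have convergence for all $R$ with rational
vertices and all $f\in\mathcal D\cup\{w\}$.

Now let $R$ and $f$ be arbitrary, with $|f|\le Cw$, and let $\eta>0$. Choose
$f_0\in\mathcal D\cup\{w\}$ with $|f-f_0|\le\eta w$, and rational rectangles
$R_-\subset R\subset R_+$ with $|R_+\setminus R_-|\le\eta$. By positivity,
\[
|\mu^R_\lambda(f)-\mu^{R_-}_\lambda(f_0)|
\le C\big(\mu_\lambda^{R_+}(w)-\mu_\lambda^{R_-}(w)\big)+\eta\,\mu_\lambda^{R_-}(w).
\]
Along $\lambda_m$ the right side has a limit, which is at most $\pi(C+1)\eta$.
The same number bounds $\big||R|\int f-|R_-|\int f_0\big|$. Let $\eta\to0$.
\end{proof}

We now pass from the leading terms to the phase shifts. No averaging is involved
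in this step.

\begin{prop}\label{p:stable}
Consider a surface satisfying \eqref{eq:a}, with $\psi(x)=\alpha x+\beta\Phi(x)$,
and suppose that \eqref{eq:local} holds for this $(\alpha,\beta)$. Let
$J=(\epsilon,1-\epsilon)$, and let $M=M(\lambda)$ satisfy $M/\lambda\to\kappa>0$.
Then, for $f\in\Sch$ and along $\lambda=\lambda_m$,
\begin{equation}\label{eq:stable}
\frac1\lambda\sum_{\substack{j,k\in\lambda J\\ j\ne k}}\ \sum_{n\in\Z}
f\big(M(\delta_j(\lambda)-\delta_k(\lambda)+n)\big)
\longrightarrow\frac{|J|^2}\kappa\int f .
\end{equation}
\end{prop}

\begin{proof}
Choose real representatives of the $\delta_k(\lambda)$ for which \eqref{eq:wkb}
holds in $\R$. Given $0<\eta<1$, partition $J\times J$ into finitely many
rectangles $R$, on each of which $\psi_2(x)-\psi_2(y)$ stays within $\eta$ of one
of its values, $c_R$. Put $f_R(s)=f(\kappa(s+c_R))$.

Let $(j,k)\in\lambda R$ and $s=\lambda(\tilde\delta_j-\tilde\delta_k+n)$. By
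\eqref{eq:wkb}, once $\lambda$ is large,
\[
M(\delta_j(\lambda)-\delta_k(\lambda)+n)=\kappa'(s+c'),\qquad
\kappa'=M/\lambda,\qquad |\kappa'-\kappa|+|c'-c_R|\le2\eta .
\]
As $f$ is a Schwartz function, the derivatives of $f(\kappa'(s+c'))$ in $\kappa'$
and $c'$ are $O(w(s))$, uniformly for $(\kappa',c')$ in compact subsets of
$(0,\infty)\times\R$. Therefore
\[
|f(\kappa'(s+c'))-f_R(s)|\le C\eta\,w(s),
\]
with $C$ independent of $\eta$ and $R$. The left side of \eqref{eq:stable} thus
differs from $\sum_R\mu_\lambda^R(f_R)$ by at most
$C\eta\,\mu_\lambda^{J\times J}(w)$, which tends to $C\pi|J|^2\eta$. Since
$\int f_R=\kappa^{-1}\int f$ whatever the value of $c_R$, \eqref{eq:local} gives
\[
\sum_R\mu_{\lambda_m}^R(f_R)\longrightarrow\sum_R|R|\int f_R
=\frac{|J|^2}\kappa\int f .
\]
Let $\eta\to0$.
\end{proof}

\section{The families of surfaces}

Before concluding we check that $\G$ contains the families of
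\cite[Sect.~5]{ZZ}, whose construction we recall. Let $b$ be a real smooth
function on $[0,\infty)$ with $|b^{(j)}(y)|\le C_j(1+y)^{-2-j}$ for all $j\ge 0$.
For $(\alpha,\beta)$ near $(\alpha_0,0)$, where $\alpha_0<0$, the function
$F=-2\alpha-\beta b$ has a positive lower bound. Define $a(r)$ parametrically by
\begin{equation}\label{eq:family}
r=\int_0^yF(s)\,ds,\qquad a=\frac y{\sqrt{1+y^2}},\qquad y\ge0 .
\end{equation}
We write $z=x/\sqrt{1-x^2}$ and $L(y)=1-(1-y^{-2})_+^{1/2}$.

\begin{prop}\label{p:family}
The surfaces \eqref{eq:family} satisfy \eqref{eq:a}, and
\begin{equation}\label{eq:Phi}
\psi^{\alpha,\beta}(x)=\alpha x+\beta\Phi_b(x),\qquad
\Phi_b(x)=\frac x\pi\int_0^\infty L(y)\,b(zy)\,dy .
\end{equation}
They form a family in $\G$ whenever $\Phi_b''$ has no zero in $(0,1)$. This is
the case for $b_\tau(y)=(1+\tau y^2)^{-1}$, $\tau>0$, and for all finite
combinations of the $b_\tau$ with positive coefficients.
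\end{prop}

\begin{proof}
We have $y\asymp r$, $\partial_r=F^{-1}\partial_y$ and $a^2-1=-(1+y^2)^{-1}$,
which give \eqref{eq:a}. Since $1-x^2/a^2=(1-x^2)(1-z^2/y^2)$, formula
\eqref{eq:psi} becomes
\[
\psi(x)=-\frac{\sqrt{1-x^2}}\pi\int_0^\infty L(y/z)F(y)\,dy
=-\frac x\pi\int_0^\infty L(y)F(zy)\,dy .
\]
This is \eqref{eq:Phi}, because $\int_0^\infty L=\pi/2$. The function $\Phi_b$ is
smooth on $(0,1)$, as each $y^jb^{(j)}(y)$ is bounded.

The substitution $s^2=y^2-z^2$ gives
$\int_z^\infty(1-z^2/y^2)^{1/2}b_\tau(y)\,dy=\frac\pi2(\sqrt{z^2+1/\tau}-z)$, and so
\begin{equation}\label{eq:example}
\Phi_{b_\tau}(x)=\frac x2+\frac{\sqrt{1-x^2}-\sqrt{1-(1-\tau)x^2}}{2\sqrt\tau}.
\end{equation}
Hence
$2\sqrt\tau\,\Phi_{b_\tau}''=(1-\tau)(1-(1-\tau)x^2)^{-3/2}-(1-x^2)^{-3/2}<0$.
The last assertion follows since $\Phi_b$ is linear in $b$.
\end{proof}

In particular $\G$ is infinite dimensional, and it contains the explicit example
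of \cite{ZZ}, which is $b_\tau$ with $\tau\le\frac23$. The next two remarks
justify comments made in Sect.~1. They are not used in the proof of the Theorem.

\begin{rem}
In \cite{ZZ} the condition $\Phi_b''\ne0$ is secured by requiring
$D_c(y)=cb'(y)+yb''(y)$ to be positive for $y>0$ and $c=2,3$. This is
sufficient, since
\[
\Phi_b''(x)=\frac{(1+z^2)^{3/2}}\pi\int_0^\infty
yL(y)\big(D_2(zy)+z^2D_3(zy)\big)\,dy .
\]
But it cannot be satisfied: $yD_2=(y^2b')'$, and $y^2b'$ tends to $0$ at both
ends of $(0,\infty)$. Only the consequence $\Phi_b''\neq0$ is used in \cite{ZZ}.
\end{rem}

\begin{rem}
The null set in the Theorem must be allowed to depend on the sequence. Take
$b=4\partial_\tau(\sqrt\tau\,b_\tau)|_{\tau=1}=2(1-y^2)(1+y^2)^{-2}$. By
\eqref{eq:example}, $\Phi_b(x)=x-x^2$, so
$\tilde\delta_k=(\alpha+\beta)k-\beta k^2/\lambda$. Almost every real number has
unbounded partial quotients \cite{Kh}. Hence for almost every $(\alpha,\beta)$ we
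have $\beta\ne0$, and $\alpha+\beta=p/q+o(q^{-2})$ along a sequence of fractions
with $q\to\infty$. At $\lambda=|\beta|q$, all the numbers
$\lambda(\tilde\delta_j-\tilde\delta_k+n)$ lie within $o(1)$ of $\beta\Z$. Choose
$\epsilon$ so close to $\frac12$ that $\psi_2$ varies by less than $|\beta|/5$ on
$(\epsilon,1-\epsilon)$. For large $q$ the numbers
$\lambda(\delta_j-\delta_k+n)$ then lie within $|\beta|/4$ of $\beta\Z$. So each
of the two pair correlation measures vanishes on a fixed interval, and the
conclusion of the Theorem fails along every subsequence of these $\lambda$.
\end{rem}

\begin{proof}[Proof of the Theorem]
By Lemma~\ref{l:ae}, almost every $(\alpha,\beta)$ satisfies \eqref{eq:local}.
Fix such a pair, and let $f$ and $\epsilon$ be arbitrary. Take $J$, $M$ and
$\kappa$ as in Proposition~\ref{p:stable}. There are $|J|\lambda+O(1)$ pairs with
$j=k\in\lambda J$, and each contributes $\sum_nf(Mn)=f(0)+o(1)$. Adding them to
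\eqref{eq:stable} we obtain, along $\lambda=\lambda_m$,
\[
\frac1M\sum_{j,k\in\lambda J}\ \sum_{n\in\Z}
f\big(M(\delta_j(\lambda)-\delta_k(\lambda)+n)\big)
\longrightarrow\frac{|J|^2}{\kappa^2}\int f+\frac{|J|}\kappa f(0).
\]
For $M=|J|\lambda$ we have $\kappa=|J|$, and the left side is
$\tilde\rho^{\,\epsilon}_\lambda(f)$. For $M=|J|(2\lambda+1)$ we have
$\kappa=2|J|$, and the left side is $\frac14\rho^\epsilon_\lambda(f)$ because
$\delta_{-k}=\delta_k$. This gives the two limits.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} M.~V. Berry and M. Tabor,
\emph{Level clustering in the regular spectrum},
Proc. Roy. Soc. London Ser. A \textbf{356} (1977), 375--394.

\bibitem{In} A.~E. Ingham,
\emph{Some trigonometrical inequalities with applications to the theory of series},
Math. Z. \textbf{41} (1936), 367--379.

\bibitem{Kh} A.~Ya. Khinchin,
\emph{Continued Fractions}, University of Chicago Press, 1964.

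\bibitem{MY} J. Marklof and N. Yesha,
\emph{Pair correlation for quadratic polynomials mod 1},
Compos. Math. \textbf{154} (2018), 960--983; arXiv:1701.09163.

\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan,
\emph{Hilbert's inequality},
J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{Ol} F.~W.~J. Olver,
\emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{RS} Z. Rudnick and P. Sarnak,
\emph{The pair correlation function of fractional parts of polynomials},
Comm. Math. Phys. \textbf{194} (1998), 61--70.

\bibitem{Sa} P. Sarnak,
\emph{Values at integers of binary quadratic forms},
Harmonic Analysis and Number Theory, CMS Conf. Proc. \textbf{21},
Amer. Math. Soc., 1997, 181--203.

\bibitem{Ze} S. Zelditch,
\emph{Level spacings for integrable quantum maps in genus zero},
Comm. Math. Phys. \textbf{196} (1998), 289--318, and Addendum, 319--329;
arXiv:math-ph/0002010, math-ph/0002011.

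\bibitem{ZZ} S. Zelditch and M. Zworski,
\emph{Spacing between phase shifts in a simple scattering problem},
Comm. Math. Phys. \textbf{204} (1999), 709--729; arXiv:math-ph/0002006.

\end{thebibliography}

\end{document}
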